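# Tight space bounds for recognizing well-parenthesized expressions in the streaming model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain and Nayak proved that a randomized algorithm making $T$ unidirectional passes needs space $\Omega(\sqrt n/T)$ to recognize well-parenthesized expressions of length $n$ over two types of parenthesis. We determine this space complexity up to a constant factor for all $T\le\sqrt n/\log^2 n$. For one pass we raise the lower bound to the optimal $\Omega(\sqrt{n\log n})$ at constant error. This was previously known only for polynomially small error. The proof uses a martingale argument to obtain a new information cost trade-off for Augmented Index. For $T\ge2$ we give an algorithm with space $O(\sqrt n/T+\log^2n)$, so the logarithmic factor disappears with the second pass.

We also determine the quantum trade-off between space and passes up to logarithmic factors. We improve the $\Omega(\sqrt n/T^3)$ bound of Nayak and Touchette to $\Omega(\sqrt n/T^2)$, by a reduction to the quantum information cost of AND. We complement this with a quantum algorithm that uses $O(\sqrt n\log n/T^2+\log^3n)$ qubits.

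## 1 Introduction

A streaming algorithm reads its input from left to right, a small number of times, with a memory much smaller than the input. One of the first tasks beyond the reach of a finite automaton is to check that the brackets in a document are properly nested. This is the membership problem for $\mathrm{Dyck}(2)$, the language over $\{a,\bar a,b,\bar b\}$ generated by the grammar
$$D\to\epsilon\mid aD\bar aD\mid bD\bar bD .$$

Magniez, Mathieu, and Nayak [MMN] gave a one-pass randomized algorithm for $\mathrm{Dyck}(2)$ with space $O(\sqrt{n\log n})$. They proved a matching lower bound for algorithms with error at most $1/(n\log n)$. Jain and Nayak [JN], and independently Chakrabarti, Cormode, Kondapally, and McGregor [CCKM], showed that $T$ passes with constant error require space $\Omega(\sqrt n/T)$. To our knowledge this has remained the best bound at constant error, even for $T=1$. We improve it to the optimal bound in that case.

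**Theorem 1.1.** *For every constant $\delta<1/2$, a one-pass randomized algorithm that recognizes $\mathrm{Dyck}(2)$ on inputs of length $n$ with error $\delta$ uses space $\Omega(\sqrt{n\log n})$.*

An explicit form appears as Theorem 3.1. One might expect the extra factor to persist for more passes. It does not.

**Theorem 1.2.** *For every $T\ge2$, there is a unidirectional $T$-pass randomized algorithm for $\mathrm{Dyck}(2)$ with one-sided error at most $1/3$ and space $O(\sqrt n/T+\log^2n)$.*

The randomized space complexity is therefore $\Theta(\sqrt{n\log n})$ for $T=1$, and $\Theta(\sqrt n/T)$ for $2\le T\le\sqrt n/\log^2n$.

Like the earlier lower bounds, Theorem 1.1 passes through Augmented Index. In this problem Alice has a string $x\in\{0,1\}^\ell$, and Bob has an index $k$, the first $k-1$ bits of $x$, and a guess for $x_k$ that they must verify. A one-pass algorithm yields a protocol in which Alice speaks and Bob replies. For such protocols with polynomially small error, Magniez *et al.* show that either Alice sends $\Omega(\ell)$ bits or Bob reveals $\Omega(\log\ell)$ bits about $k$. The trade-offs in [JN, CCKM] apply to any number of messages, but charge Bob only $\Omega(1)$ bits. Jain and Nayak note that their technique does not recover the logarithm.

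We recover it at constant error (Theorem 2.1). Fix a reply from Bob. The difference between its probabilities under a right guess and a wrong guess is a sum over $k$, with signs given by the bits of $x$. If Alice's message is short, this sum is close to a martingale. It therefore nearly cancels unless a few terms dominate, and in that case the reply lets Alice narrow $k$ down to a short list.

The algorithm in Theorem 1.2 starts from the linear hashing and the dyadic decomposition used in [MMN]. To check the parentheses that straddle the middle of an interval, it needs to know one height in advance. Recording this height for every interval would cost a logarithmic factor. Instead, the first pass records a few bits for a whole group of intervals, and the second pass tries all the heights that these bits suggest.

Jain and Nayak also asked whether quantum algorithms can do better. Nayak and Touchette [NT] proved a lower bound of $\Omega(\sqrt n/T^3)$ qubits. We find the correct exponent of $T$.

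**Theorem 1.3.** *For every $T\ge1$, a unidirectional $T$-pass quantum algorithm that recognizes $\mathrm{Dyck}(2)$ with error $1/3$ uses $\Omega(\sqrt n/T^2)$ qubits. There is such an algorithm that uses $O(\sqrt n\log n/T^2+\log^3n)$ qubits.*

Our contribution to the lower bound is a reduction that turns the algorithm into a protocol for the AND of two bits with quantum information cost $O(sT/\sqrt n)$, where $s$ is the space. We then apply the optimal lower bound for AND from a recent preprint of Yao and Zhou [YZ]. The earlier bound of Braverman, Garg, Ko, Mao, and Touchette [BGKMT] gives $\Omega(\sqrt n/(T^2\log^8(T+1)))$ through the same reduction.

The upper bound does not follow by applying Grover search to the classical algorithm. That algorithm erases information about unmatched parentheses, which would destroy the superposition. We give each local check its own qubit, so that erasing one leaves the others intact, and we store only the few qubits that are in state $|1\rangle$.

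## 2 Classical information cost of Augmented Index with two messages

This section proves the trade-off behind Theorem 1.1. We fix notation in Section 2.1, describe the protocols in Section 2.2, and prove the bound in Section 2.3.

### 2.1 Information theory basics

Logarithms are to base $2$. We write $x[1,k]$ for the first $k$ bits of $x$, $\mathrm H$ for entropy, and $\mathrm I$ for mutual information. The $\ell_1$ distance between the distributions of $Y$ and $Y'$ is $\|Y-Y'\|$.

Besides the Chain Rule, we use two standard inequalities.

- *Pinsker:* a random bit $Y$ satisfies $(\mathbb E(-1)^Y)^2\le 2\ln2\,(1-\mathrm H(Y))$.
- *Doob:* a martingale $N_1,\dots,N_\ell$ satisfies $\mathbb E\max_kN_k^2\le4\,\mathbb EN_\ell^2$.

### 2.2 Two-message protocols and information cost

Alice holds $x\in\{0,1\}^\ell$. Bob holds a string $y$ of some length $k\in[\ell]$ that agrees with $x$ in its first $k-1$ bits. They must decide whether $y$ is a prefix of $x$.

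In a *two-message protocol*, Alice sends a string $S$ that is a function of $x$. Bob uses private coins to choose a reply $z$ with probability $P(z\mid S,y)$. Alice then announces an answer that depends on $x$ and $z$.

Let $X$ and $K$ be independent and uniform on $\{0,1\}^\ell$ and $[\ell]$. Let $M^0$ be the reply when $y=X[1,K]$, and $M^1$ the reply when the last bit of this string is flipped. The *error* of the protocol is its average error over these two cases. Bob's *information cost* is $\mathrm I(K:M^0\mid X)$.

### 2.3 The information cost lower bound

**Theorem 2.1.** *Let $\ell\ge2$. Suppose a two-message protocol has error $\varepsilon$, Alice sends $s$ bits, and Bob has information cost $c$. Then*
$$1-2\varepsilon\ \le\ \sqrt{\frac{2s\ln2}{\ell}}+\frac{4(c+1)}{\log\ell}+\frac8{\ell^{1/8}} .$$

**Proof.** Let $\mathbb E_k$ denote expectation conditioned on $S$ and $X[1,k]$. For a possible reply $z$, define
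$$L_k(z)=P(z\mid S,X[1,k]),\qquad \Lambda(z)=\sum_{k=1}^\ell L_k(z),$$
$$D_k(z)=P(z\mid S,X[1,k-1]\,0)-P(z\mid S,X[1,k-1]\,1).$$
Alice distinguishes $XM^0$ from $XM^1$ with error $\varepsilon$, so
$$2(1-2\varepsilon)\le\|XM^0-XM^1\|=\frac1\ell\sum_z\mathbb E\Big|\sum_k(-1)^{X_k}D_k(z)\Big| .\tag{2.1}$$

Put $\beta_k=\mathbb E_{k-1}(-1)^{X_k}$. The variable $L_k$ is the sum of $\frac12(-1)^{X_k}D_k$ and a function of $S$ and $X[1,k-1]$. Hence
$$(-1)^{X_k}D_k=\beta_kD_k+2\,(L_k-\mathbb E_{k-1}L_k).\tag{2.2}$$
We bound the contributions of the two terms to (2.1) separately.

By the Pinsker inequality and the Chain Rule,
$$\sum_k\mathbb E\beta_k^2\le2\ln2\;\mathrm I(X:S)\le2s\ln2 .$$
Also $\sum_z|D_k(z)|\le2$. By the Cauchy–Schwarz inequality, the first term of (2.2) contributes at most $2\sqrt{2s\ln2/\ell}$.

The second term is a martingale difference. We control it with the following lemma, whose proof is deferred.

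**Lemma 2.2.** *Let $L_1,\dots,L_\ell$ be non-negative random variables adapted to a filtration on a finite probability space, and let $\Lambda$ be their sum. For every $\eta\in(0,1]$,*
$$\mathbb E\Big|\sum_k(L_k-\mathbb E_{k-1}L_k)\Big|\le8\sqrt\eta\;\mathbb E\Lambda+2\,\mathbb E\sum_kL_k\,\mathbf 1[L_k>\eta^2\Lambda].$$

Apply the lemma for each $z$, with $\eta=\ell^{-1/4}$. Since $\sum_z\Lambda(z)=\ell$, the second term of (2.2) contributes at most $16\,\ell^{-1/8}+4p$, where
$$p=\frac1\ell\sum_z\mathbb E\sum_kL_k(z)\,\mathbf 1\big[L_k(z)>\ell^{-1/2}\Lambda(z)\big].$$

Given $X$ and $M^0=z$, the probability that $K=k$ is $L_k(z)/\Lambda(z)$. So $p$ is the probability that $K$ lies in the list of indices whose posterior probability exceeds $\ell^{-1/2}$. This list is determined by $X$ and $M^0$, and has at most $\sqrt\ell$ elements. Conditioning on the bit that says whether $K$ is in the list, we get
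$$\log\ell-c=\mathrm H(K\mid XM^0)\le1+\tfrac p2\log\ell+(1-p)\log\ell .$$
Thus $p\le2(c+1)/\log\ell$. Substituting the two contributions in (2.1) proves the theorem. ∎

We return to the lemma. It is a variant of the inequalities of Davis [Dav] and Lépingle [Lép], and the proof uses a weighting device in the style of Garsia [Gar].

**Proof of Lemma 2.2.** Let $W_k=L_1+\dots+L_{k-1}$, and split $L_k=G_k+G_k'$ with $G_k=L_k\mathbf 1[L_k\le\eta W_k]$.

Suppose $G'_k>0$ and $L_k\le\eta^2\Lambda$. Then $W_k<\eta\Lambda$, so $L_1+\dots+L_k\le2\eta\Lambda$. Applying this to the last such $k$, if there is one, gives
$$\sum_kG'_k\le2\eta\Lambda+\sum_kL_k\mathbf 1[L_k>\eta^2\Lambda].$$
Since the $G'_k$ are non-negative, it follows that
$$\mathbb E\Big|\sum_k(G'_k-\mathbb E_{k-1}G'_k)\Big|\le4\eta\,\mathbb E\Lambda+2\,\mathbb E\sum_kL_k\mathbf 1[L_k>\eta^2\Lambda].\tag{2.3}$$

Now let $d_k=G_k-\mathbb E_{k-1}G_k$ and $N_k=\sum_{j\le k}d_j/\sqrt{W_j}$. If $W_j=0$ then $G_j=d_j=0$, and we read the corresponding quotients as $0$. The weight $W_j$ is known at time $j-1$, so $(N_k)$ is a martingale, and
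$$\mathbb EN_\ell^2\le\sum_k\mathbb E\,\frac{G_k^2}{W_k}\le\eta\,\mathbb E\Lambda .$$
Summation by parts gives
$$\Big|\sum_kd_k\Big|=\Big|\sqrt{W_\ell}\,N_\ell-\sum_{k<\ell}\big(\sqrt{W_{k+1}}-\sqrt{W_k}\big)N_k\Big|\le2\sqrt\Lambda\,\max_k|N_k| .$$
By the Cauchy–Schwarz and Doob inequalities, $\mathbb E|\sum_kd_k|\le4\sqrt\eta\,\mathbb E\Lambda$. Adding (2.3) completes the proof. ∎

## 3 The connection with streaming algorithms

The input length $n$ is even and known in advance. A $T$-pass algorithm with space $s$ keeps a state of $s$ bits and reads the input $T$ times from left to right. Running time is unrestricted. In the classical lower bound, the transitions may depend on the position and on a random string that is not counted as space. Our algorithms, on the other hand, store any random bits they reuse.

We use the hard instances of [MMN], with padding. Say that $a,\bar a$ have *type* $0$ and $b,\bar b$ have type $1$. For $y\in\{0,1\}^k$, let $\mathrm{up}(y)$ consist of opening letters of types $y_k,\dots,y_1$. Let $\mathrm{down}(y)$ consist of closing letters of types $y_1,\dots,y_k$. For $0\le k\le\ell$, set
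$$\mathrm{probe}(y)=\mathrm{down}(y)\,\mathrm{up}(y)\,(a\bar a)^{\ell-k}.$$
Given $x^1,\dots,x^m\in\{0,1\}^\ell$ and strings $y^1,\dots,y^m$ of length at most $\ell$, form the word
$$\mathrm{up}(x^1)\,\mathrm{probe}(y^1)\cdots\mathrm{up}(x^m)\,\mathrm{probe}(y^m)\;\mathrm{down}(x^m)\cdots\mathrm{down}(x^1).\tag{3.1}$$
It has length $4\ell m$, and we extend it to length $n$ with copies of $a\bar a$. It belongs to $\mathrm{Dyck}(2)$ exactly when each $y^i$ is a prefix of $x^i$.

The next proof combines Theorem 2.1 with the direct sum argument of [MMN].

**Theorem 3.1.** *Suppose a one-pass randomized algorithm for $\mathrm{Dyck}(2)$ has space $s$ and error $\delta$ on inputs of length $n$. For all integers $\ell\ge2$ and $m\ge1$ with $4\ell m\le n$,*
$$1-2\delta\le\sqrt{\frac{2s\ln2}{\ell}}+\frac{4(s/m+1)}{\log\ell}+\frac8{\ell^{1/8}} .$$

**Proof.** Choose all $X^i\in\{0,1\}^\ell$ and $K^i\in[\ell]$ uniformly and independently. Taking $x^i=X^i$ and $y^i=X^i[1,K^i]$ in (3.1) gives a distribution on members of the language. Flipping the last bit of $y^i$ for one uniformly random $i$ gives a distribution on non-members. Fix the random string of the algorithm so that its acceptance probabilities on these two distributions differ by at least $1-2\delta$, in favour of the members.

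For each $i$, and each value of $E_i=\big((X^j)_{j\ne i},(K^j)_{j<i}\big)$, define a two-message protocol on inputs $x^i,y^i$ as follows.

1. Alice runs the algorithm to the end of $\mathrm{up}(x^i)$ and sends its state.
2. Bob draws $(K^j)_{j>i}$ privately, continues to the end of the last probe, and sends the state back.
3. Alice finishes the run.

Averaged over $i$ and $E_i$, these protocols have error at most $\delta$.

Let $M$ be the state after the last probe, under the distribution on members. The average of Bob's information cost is
$$\frac1m\sum_{i=1}^m\mathrm I(K^i:M\mid X^1\cdots X^mK^1\cdots K^{i-1})\le\frac{\mathrm H(M)}m\le\frac sm ,$$
by the Chain Rule. The inequality in Theorem 2.1 is affine in $\varepsilon$ and $c$, so we may average it. ∎

Take $\ell=\lfloor\sqrt{n\log n}\rfloor$ and $m=\lfloor n/4\ell\rfloor$. Both $\ell$ and $m\log\ell$ are then $\Theta(\sqrt{n\log n})$. If $s$ were $o(\sqrt{n\log n})$, the right side in Theorem 3.1 would tend to $0$. This proves Theorem 1.1.

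## 4 An optimal multi-pass algorithm

We first express membership in $\mathrm{Dyck}(2)$ through parity checks that can be evaluated on the stream. These serve both here and in the quantum algorithm of Section 5.4.

### 4.1 Parity checks

By appending copies of $a\bar a$, we may assume that $n$ is a power of $4$. The *height* of a prefix is its number of opening letters minus its number of closing letters. In the first pass we verify that all heights are non-negative and that the final height is $0$. We assume this from now on.

The *level* of a letter is the larger of the heights just before and just after it. The letters at a given level alternate between opening and closing, and the *partner* of an opening letter is the next letter at its level. The word is in $\mathrm{Dyck}(2)$ exactly when all partners have equal types.

An *interval* $J$ is a dyadic block of positions of some length $\lambda\in\{2,4,\dots,n\}$. Let $J_-$ and $J_+$ be its halves, and $h_J$ the height just before it. Let $f_-$ and $f_+$ be the minimum heights in the two halves, including their endpoints. Define
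$$f(J)=\max(f_-,f_+),\qquad \mathcal W(J)=\{h_J-\lambda+1,\dots,h_J+\lambda\}.$$
The window $\mathcal W(J)$ contains $f(J)$ and the levels of all letters in $J$.

A closing letter is *loose* in a half of $J$ if its partner comes before that half. Equivalently, it takes the height to a new minimum within that half. We say that $J$ *counts* the letters of $J_-$ that are not loose in $J_-$, and the letters of $J_+$ that are loose in $J_+$.

Let $e(J,d)$ be the sum modulo $2$ of the types of the level-$d$ letters counted by $J$. A *violation* is a pair $(J,d)$ with $d>f(J)$ and $e(J,d)=1$.

**Lemma 4.1.** *The word is in $\mathrm{Dyck}(2)$ if and only if it has no violation.*

**Proof.** Let $h$ be the height at the midpoint of $J$. The half $J_-$ has one opening letter whose partner follows $J_-$ at each level in $(f_-,h]$, and no others. The half $J_+$ has one loose letter at each level in $(f_+,h]$, and no others. For $d>f(J)$, either both of these letters exist at level $d$ or neither does. If both exist, they are partners.

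So for $d>f(J)$, the counted letters at level $d$ consist of pairs of partners inside $J_-$, together with the pair at that level that straddles the midpoint, if there is one. If all partners have equal types, there is no violation.

Otherwise, take a shortest interval $J$ that contains a mismatched pair. This pair straddles the midpoint, so its level $d$ exceeds both $f_-$ and $f_+$. All pairs inside $J_-$ are correctly matched. Hence $e(J,d)=1$. ∎

At any moment, one interval of each length is current. We keep $h_J$ and the running minima for all of them, using $O(\log^2n)$ bits. We then know whether a letter is counted by $J$ when we read it, and we know $f(J)$ when $J$ ends.

We hash the checks with the small-bias generator of [AGHP]. Number the pairs $(J,d)$ with $d\in[n]$ by distinct integers $\iota(J,d)\in[n^2]$. Choose $\xi,\zeta$ uniformly from the binary field of size $2n^2$. Let $r(J,d)$ be the inner product modulo $2$ of $\zeta$ and $\xi^{\iota(J,d)}$, viewed as bit vectors. A non-zero polynomial of degree at most $n^2$ vanishes at $\xi$ with probability at most $1/2$. Therefore:

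> (∗) The sum of $r$ modulo $2$ over any fixed non-empty set of pairs equals $1$ with probability at least $1/4$.

Define
$$\chi(J,g)=\bigoplus_{d>g}r(J,d)\,e(J,d).$$
If $g$ is known when $J$ begins, we can accumulate $\chi(J,g)$ in a single bit. If there is no violation, then $\chi(J,g)=0$ for all $g\ge f(J)$. If $J$ has a violation, then $\chi(J,f(J))=1$ with probability at least $1/4$.

### 4.2 The algorithm

**Proof of Theorem 1.2.** We may assume $T\le\sqrt n$. The algorithm repeats the following test.

**Lemma 4.2.** *For each prime $q\le2\sqrt n$, there is a two-pass test with space $O(\sqrt n/q+\log^2n)$ that accepts all members of $\mathrm{Dyck}(2)$ and rejects each non-member with probability at least $1/(8q)$.*

Choose a prime $q\in[T,2T]$. Run $\lfloor T/2\rfloor\ge T/3$ rounds, each with $C$ independent copies of the test in parallel. A non-member survives with probability at most $e^{-C/48}$, which is below $1/3$ for a suitable constant $C$. ∎

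**Proof of Lemma 4.2.** For each length $\lambda$, put $c_\lambda=\max(1,\lambda^2/n)$. Divide the intervals of length $\lambda$ into groups of $\lfloor q/2\rfloor$ consecutive intervals, the last group possibly being smaller.

Choose $\theta_0,\theta_1$ uniformly from $\mathbb Z_q$. If $J$ is the $t$th interval in its group, set $\theta(J)=(\theta_0+t\theta_1)\bmod q$. These values are uniform and pairwise independent within a group. Call $J$ *lucky* if $f(J)\equiv\theta(J)\pmod q$.

*First pass.* For each group, record the number $\lfloor f(J)/q\rfloor\bmod c_\lambda$ for its first lucky interval $J$, or $0$ if it has none. When $c_\lambda=1$ there is nothing to store.

*Second pass.* For each interval $J$, let $o$ be the number recorded for its group. Accumulate $\chi(J,g)$ for every $g\in\mathcal W(J)$ such that
$$g\equiv\theta(J)+qo\pmod{qc_\lambda}.$$
When $J$ ends, reject if $\chi(J,g)=1$ for one of these $g$ with $g\ge f(J)$. Otherwise discard these bits.

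A member of the language is never rejected. Suppose $J$ has a violation. By pairwise independence, $J$ is the only lucky interval in its group with probability at least
$$\frac1q\Big(1-\frac{\lfloor q/2\rfloor-1}q\Big)\ge\frac1{2q}.$$
In that event, $g=f(J)$ is one of the values tried. The hash is independent of $\theta_0,\theta_1$, so the test rejects with probability at least $1/(8q)$.

It remains to bound the space. For $\lambda=2^j\sqrt n$ with $j\ge1$, there are at most $3\sqrt n/(2^jq)+1$ groups, and each stores $2j$ bits. Summing over $j$ gives $O(\sqrt n/q+\log^2n)$ bits. In the second pass, the current interval of length $\lambda$ needs at most $2\lambda/(qc_\lambda)+1$ bits. Since $\sum_\lambda\lambda/c_\lambda\le3\sqrt n$, these total $O(\sqrt n/q+\log n)$ bits. ∎

## 5 Quantum streaming algorithms

We use the general model of [NT]. The algorithm has $s$ qubits of memory. On each letter it applies a quantum channel, which may depend on the letter, its position, and the pass. A final measurement gives the answer. Sections 5.1 and 5.2 give the background, Section 5.3 the lower bound, and Section 5.4 the algorithm.

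### 5.1 Quantum information theory basics

From here on, $\mathrm H$ denotes von Neumann entropy. We use the Chain Rule and the following standard facts [Wil].

- Conditioning on an additional register does not increase $\mathrm H(C\mid A)$.
- If $C$ has $s$ qubits, then $|\mathrm H(C\mid A)|\le s$. Hence $\mathrm I(D:C\mid A)\le2s$.
- If $ABCD$ is in a pure state, then $\mathrm I(D:C\mid A)=\mathrm I(D:C\mid B)$.
- Conditioning on a classical register amounts to averaging over its value.

### 5.2 Quantum communication and information cost

Alice and Bob hold bits in registers $U$ and $V$, which they use only as controls. They start with a shared pure state, apply local isometries, and exchange messages. Bob measures the output. When a message $C$ is in transit, we write $A$ and $B$ for their remaining workspaces.

Let $\mu_0$ be uniform on $\{00,01,10\}$. Purify the inputs as $\sum_{u,v}\sqrt{\mu_0(u,v)}\,|u,v,u,v\rangle$ in registers $UVR_UR_V$. The *quantum information cost* [Tou] of a protocol $\Pi$ is
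$$\mathrm{QIC}(\Pi)=\frac12\sum_{C\text{ from Alice}}\mathrm I(R_UR_V:C\mid VB)+\frac12\sum_{C\text{ from Bob}}\mathrm I(R_UR_V:C\mid UA).$$

**Proposition 5.1** ([YZ, Theorem 1.1]). *Every protocol $\Pi$ with at most $t$ messages that computes AND with error at most $1/3$ on all four inputs satisfies $\mathrm{QIC}(\Pi)=\Omega(1/t)$. This holds with arbitrary prior entanglement.*

The corresponding bound in [BGKMT, Theorem B] is $\Omega(1/(t\log^8t))$.

It is convenient to work with classical inputs. Let $\mathrm{cost}_A(\Pi)$ be the sum of $\mathrm I(U:C\mid B)$ over Alice's messages, when $U$ is a uniform classical bit and $v=0$. Let $\mathrm{cost}_B(\Pi)$ be the sum of $\mathrm I(V:C\mid A)$ over Bob's messages, when $V$ is uniform and $u=0$. The next statement follows from the work of Laurière and Touchette [LT], and we include the short argument.

**Proposition 5.2.** $\mathrm{QIC}(\Pi)\le\frac23\big(\mathrm{cost}_A(\Pi)+\mathrm{cost}_B(\Pi)\big)$.

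**Proof.** For a message from Alice, the Chain Rule and the purity of the global state give
$$\mathrm I(R_UR_V:C\mid VB)=\mathrm I(R_U:C\mid VB)+\mathrm I(R_V:C\mid UA).$$
In each term on the right, one copy of each input has been traced out. So the sum equals $\mathrm I(U:C\mid VB)+\mathrm I(V:C\mid UA)$, evaluated on classical inputs drawn from $\mu_0$. By symmetry, the same expression gives the term for a message from Bob.

Consider the mutual information between $U$ and Bob's workspace, conditioned on $V$. It starts at $0$, is unchanged by local isometries, and ends non-negative. It rises by $\mathrm I(U:C\mid VB)$ when Bob receives $C$, and falls by this quantity when he sends $C$. So the sum of these terms over Bob's messages is at most their sum over Alice's messages. The symmetric statement holds for $V$. Therefore
$$\mathrm{QIC}(\Pi)\le\sum_{C\text{ from Alice}}\mathrm I(U:C\mid VB)+\sum_{C\text{ from Bob}}\mathrm I(V:C\mid UA).$$
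Under $\mu_0$, the bit $U$ is constant when $V=1$. It is uniform when $V=0$, which has probability $2/3$. The same holds with the roles exchanged. ∎

### 5.3 The quantum lower bound

The reduction below encodes the two inputs to AND as "flip one bit of $x$" and "probe that bit". It is modelled on the four protocol runs compared in [JN], and on the direct sum argument of [NT].

**Theorem 5.3.** *Let $4\ell m\le n$. A $T$-pass quantum algorithm for $\mathrm{Dyck}(2)$ with $s$ qubits and error $1/3$ yields a protocol $\Pi$ for AND with $2T+1$ messages and worst-case error at most $1/3$, such that*
$$\mathrm{cost}_A(\Pi)\le\frac{2s(T+1)}\ell,\qquad\mathrm{cost}_B(\Pi)\le\frac{2sT}m .$$

Take $\ell=m=\lfloor\sqrt n/2\rfloor$. Propositions 5.1 and 5.2 then give $s(2T+1)/\ell=\Omega(1/(2T+1))$. This is the lower bound $s=\Omega(\sqrt n/T^2)$ in Theorem 1.3.

**Proof.** The *public coins* are a uniform index $i\in[m]$ and, independently for each $j\in[m]$, a uniform $K^j\in[\ell]$ and a uniform $Y^j\in\{0,1\}^{K^j}$. The players also use uniform strings $W^j\in\{0,1\}^{\ell-K^j}$ for all $j$, and uniform bits $V^j$ for $j\ne i$.

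Every coin is implemented by two registers in the state $\sum_\omega\sqrt{\Pr[\omega]}\,|\omega,\omega\rangle$, used only as controls. The two copies are distributed as follows.

- Each player has one copy of the public coins, and one copy of $W^j$ for $j>i$.
- Alice has both copies of $W^j$ for $j\le i$, and both copies of $V^j$ for $j<i$.
- Bob has both copies of $V^j$ for $j>i$.

On inputs $u,v$, set $V^i=v$. Let $x^j=Y^jW^j$, except that bit $K^i$ of $x^i$ is flipped if $u=1$. Let $y^j=Y^j$ if $V^j=1$, and let $y^j$ be empty otherwise. For every value of the coins, the word (3.1) fails to be in $\mathrm{Dyck}(2)$ exactly when $u=v=1$.

In each pass, Alice simulates the algorithm to the end of $\mathrm{up}(x^i)$ and sends the memory to Bob. He continues to the end of the last probe and sends it back. Alice then completes the pass. Each channel is implemented by an isometry, and the player who applies it keeps its environment. After the last pass, Alice sends the memory to Bob, who measures it.

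This protocol has $2T+1$ messages and error at most $1/3$. In each term of the two costs, one copy of the public coins is conditioned on and the other is traced out. Each term is thus an average over the public coins. Below, $A$ and $B$ exclude these coins.

*Alice's messages.* Let $v=0$ and let $U$ be uniform. Fix $i$ and the pairs $(K^j,Y^j)$ for $j\ne i$. The string $X=x^i$ is uniform and independent of $K^i$. Since $y^i$ is empty, the simulation depends on $K^i,Y^i,W^i,U$ only through $X$. Also, $W^i$ stays with Alice. So the state of $BC$ is an average of states that depend only on the value of $X$.

Given $K^i=k$, the string $Y^i$ consists of $X[1,k-1]$ and a bit $Y^i_k$ that is independent of $XBC$. Moreover $U=X_k\oplus Y^i_k$. Hence
$$\mathrm I(U:C\mid BY^iK^i)=\frac1\ell\sum_{k=1}^\ell\mathrm I(X_k:C\mid B\,X[1,k-1])=\frac{\mathrm I(X:C\mid B)}\ell\le\frac{2s}\ell .$$
Alice sends $T+1$ messages, which gives the first bound.

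*Bob's messages.* Let $u=0$ and let $V$ be uniform. Fix a pass and all the pairs $(K^j,Y^j)$. Purify $V=V^i$ with a second copy that neither player holds. All $m$ blocks are now generated in the same way. So the global pure state just after the last probe does not depend on $i$. Only the ownership of its registers does.

Let $A_i$ be the collection of registers that Alice holds when the index is $i$. It consists of:

- one copy of every $W^j$, and the second copy for $j\le i$;
- both copies of $V^j$ for $j<i$;
- the environments produced so far on the part of the word up to the end of $\mathrm{up}(x^i)$, and on the part after the last probe.

Thus $A_{i+1}$ contains both $A_i$ and $V^i$, so $\mathrm H(C\mid A_iV^i)\ge\mathrm H(C\mid A_{i+1})$. The sum over $i$ therefore telescopes:
$$\sum_{i=1}^m\mathrm I(V^i:C\mid A_i)=\sum_{i=1}^m\big[\mathrm H(C\mid A_i)-\mathrm H(C\mid A_iV^i)\big]\le\mathrm H(C\mid A_1)-\mathrm H(C\mid A_mV^m)\le2s .$$
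Averaging over $i$ shows that each of Bob's $T$ messages costs at most $2s/m$. ∎

### 5.4 The quantum algorithm

We use the notation of Section 4.1. Call an interval *long* if its length exceeds $\sqrt n$, and *short* otherwise.

**Proof of the upper bound in Theorem 1.3.** For $T$ below a fixed constant, the one-pass algorithm of [MMN] suffices. Otherwise, choose an integer $\tau=\Theta(\min(T,n^{1/4}))$ with $\tau\le n^{1/4}$, small enough that the following two procedures fit in $T$ passes.

**Lemma 5.4.** *There is a procedure with $O(\tau)$ passes and $O(\sqrt n\log n/\tau^2+\log^2n)$ qubits that accepts if there is no violation. It rejects with probability at least $1/8$ if a long interval has a violation.*

**Lemma 5.5.** *There is a procedure with $\tau$ passes and $O(\sqrt n\log n/\tau^2+\log^3n)$ qubits that accepts with probability $1-o(1)$ if there is no violation. It rejects with probability at least $1-1/e-o(1)$ if a short interval has a violation.*

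Run a constant number of independent copies of both procedures in parallel, and reject if any copy rejects. By Lemma 4.1, this recognizes $\mathrm{Dyck}(2)$ with error at most $1/3$ within the stated space. ∎

The first procedure is Grover search with an oracle built from passes over the stream, an idea used earlier by Le Gall [LG].

**Proof of Lemma 5.4.** There are fewer than $\sqrt n$ long intervals. Divide them into $\tau^2$ classes of size at most $\lceil\sqrt n/\tau^2\rceil$. For a class $z$, define
$$\varphi(z)=\bigoplus_{J\in z}\chi(J,f(J)).$$
If there is no violation, $\varphi$ is identically $0$. If a long interval has a violation, then by (∗) its class has $\varphi(z)=1$ with probability at least $1/4$.

We implement the map $|z\rangle\mapsto(-1)^{\varphi(z)}|z\rangle$ in two passes. The workspace has $\lceil\sqrt n/\tau^2\rceil$ slots of $O(\log n)$ qubits, initially zero. The intervals in any one class are assigned distinct slots. Every operation for an interval $J$ is controlled on $J\in z$.

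In the first pass, when $J$ ends, we XOR $f(J)$ into its slot. In the second pass, consider each letter of type $1$ counted by $J$, and let $d$ be its level. We apply the phase $(-1)^{r(J,d)}$ if $d$ exceeds the contents of the slot. When $J$ ends, we XOR $f(J)$ into the slot again, which clears it. The classical bookkeeping does not depend on $z$, so the map is implemented exactly.

If some class has $\varphi(z)=1$, quantum search [BBHT] finds such a class with probability at least $1/2$ using $O(\tau)$ applications of this map. We evaluate $\varphi$ on the resulting class in two more passes, and reject if the value is $1$. ∎

There are too many short intervals to store $f(J)$ in this way. So we run every check in their windows, and learn only afterwards which checks should have been ignored. The repeated small rotations we use are familiar from interaction-free measurement [KWHZK].

**Proof of Lemma 5.5.** We first describe an ideal procedure with a large memory, and then compress it.

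*The ideal procedure.* There is a qubit $Q(J,d)$, initially $|0\rangle$, for each short interval $J$ and each $d\in\mathcal W(J)$. We address it by $(J,d-h_J)$. There are $n\log n$ such qubits. Let $Z$ be the Pauli phase flip, and let
$$R(\alpha)=\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix}.$$
In each of $\tau$ passes, we do the following for every short interval $J$.

1. Before $J$ begins, apply $R(\alpha)$ to each $Q(J,d)$.
2. For each letter of type $1$ counted by $J$, apply $Z$ to $Q(J,d)$, where $d$ is its level.
3. When $J$ ends, apply $R(-\alpha)$ and then $Z$ to each $Q(J,d)$. Reset to $|0\rangle$ those with $d\le f(J)$.

We complete step 3 for an interval before starting step 1 for the next. At the end we measure all qubits, and reject if any outcome is $1$.

For $d>f(J)$, one pass applies $ZR(-\alpha)Z^{e(J,d)}R(\alpha)$ to $Q(J,d)$. This equals $Z$ if $e(J,d)=0$, and $R(2\alpha)$ if $e(J,d)=1$. Let $\kappa$ be the number of violations in short intervals. The procedure accepts with probability $\cos^{2\kappa}(2\tau\alpha)$.

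We run one copy for each angle $\alpha_j=2^{-j}\pi/(4\tau)$, where $0\le j\le\log n$, and reject if any copy rejects. If $\kappa=0$, all copies accept. Otherwise there is a $j$ in this range with $4^j\le\kappa<4^{j+1}$. Since $\sin(2\tau\alpha_j)\ge2^{-j}$, copy $j$ accepts with probability at most $(1-4^{-j})^\kappa\le1/e$.

*Few qubits are in state $|1\rangle$.* Consider a copy $j$ with $\kappa<4^{j+1}$. This covers every copy when $\kappa=0$, and the copy just selected when $\kappa>0$. All operations act on single qubits, so the state is always a product state.

A qubit that belongs to a violation has probability at most $(2\tau\alpha_j)^2$ of being $1$ at any time. Any other qubit is in state $|0\rangle$ outside its interval, and has probability at most $4\alpha_j^2$ of being $1$ inside it. At most $4\sqrt n$ qubits belong to current intervals. So the expected number of $1$s is always at most
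$$16\sqrt n\,\alpha_j^2+\kappa(2\tau\alpha_j)^2\ \le\ \nu_j:=\pi^2\Big(\frac{\sqrt n}{4^j\tau^2}+1\Big).$$
Let $\Gamma_j=\lceil6\nu_j\rceil+6\log n$. By the Chernoff bound, at any given time the probability of at least $\Gamma_j$ ones is at most $2^{-\Gamma_j}\le n^{-6}$.

*Compression.* In every copy $j$, we modify each single-qubit operation as follows. We first measure whether fewer than $\Gamma_j$ of the other qubits are $1$, and apply the operation only if this is so. The modified channels preserve the span of the strings of weight at most $\Gamma_j$. This subspace has dimension at most $(n\log n+1)^{\Gamma_j}$, so it fits in $O(\Gamma_j\log n)$ qubits. Summing over $j$ gives the claimed space bound on all inputs.

Suppose $\kappa<4^{j+1}$. On the ideal state of copy $j$, the added measurement fails with probability at most $n^{-6}$. A modified operation and the original therefore produce states within $O(n^{-3})$ in trace distance. There are $O(\tau n\log n)=O(n^2)$ operations, and channels do not increase trace distance. So the acceptance probability of this copy changes by $O(1/n)$.

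If $\kappa=0$, this applies to all copies, and the procedure accepts with probability $1-O(\log n/n)$. If $\kappa>0$, it applies to the selected copy, which rejects with probability at least $1-1/e-O(1/n)$. The behaviour of the other copies can only increase the probability of rejection. ∎

## 6 Concluding remarks

Together with the algorithm of [MMN] and the lower bound of [JN, CCKM], our results settle the randomized space complexity of $\mathrm{Dyck}(2)$ at constant error for all $T\le\sqrt n/\log^2n$. It is $\Theta(\sqrt{n\log n})$ with one pass and $\Theta(\sqrt n/T)$ with more.

Quantum algorithms save a further factor of $T$, up to logarithms, and no more. In particular, polylogarithmic space requires $n^{1/2}$ passes classically and $n^{1/4}$ passes quantumly, up to polylogarithmic factors, and these numbers of passes suffice.

A factor of $\log n$ still separates the main terms of our quantum bounds. We also do not know whether Theorem 1.1 holds for quantum algorithms. The proof of Theorem 2.1 conditions on Alice's message, and this step has no direct quantum analogue.
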